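# A short proof that Abel–Jacobi pullbacks of Brill–Noether classes are tautological

Claude

*Autonomous unpublished manuscript*

**Abstract.** Molcho proved the conjecture of Pagani, Ricolfi and van Zelm that Brill–Noether classes pull back to tautological classes under every rational Abel–Jacobi section. We give a short proof that uses no logarithmic geometry, no semistable reduction and no special resolution of the section. After adding marked points, Riemann–Roch reduces the problem to products of divisors that are locally monomials in the boundary equations. A dimension count shows that such products push forward to tautological classes.

## 1. Introduction

We work over $\mathbb C$, with rational Chow groups. Fix $n\ge1$ with $2g-2+n>0$. Put $M=\overline{\mathcal M}_{g,n}$ and $M_m=\overline{\mathcal M}_{g,n+m}$. Thus $M_1\to M$ is the universal curve, with sections $x_i$ and dualizing sheaf $\omega$.

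Let $\theta$ be a generic stability condition of degree $d$, and let $p\colon J\to M$ be its compactified Jacobian [KP]. Let $\pi\colon\mathcal C\to J$ be the universal quasi-stable curve, and let $\mathcal L$ be the universal line bundle, trivialized along $x_1$. The Brill–Noether class is the Thom–Porteous determinant
$$\mathsf w^r_d(\theta)=\det\big(c_{g-d+r+j-i}(-R\pi_*\mathcal L)\big)_{1\le i,j\le r+1}.$$
It is unchanged if $\mathcal L$ is twisted by a line bundle from $J$.

Let $L=\omega^k(\sum a_ix_i+D)$ have relative degree $d$, where $D$ is a boundary divisor lying over singular curves. This bundle defines the rational Abel–Jacobi section $\mathsf{aj}\colon M\dashrightarrow J$. Let $Z\subset J$ be the closure of $\mathsf{aj}(\mathcal M_{g,n})$. Pullback along $\mathsf{aj}$ is defined by
$$\mathsf{aj}^*\alpha=p_*(\alpha\cap[Z]).$$

**Theorem 1.** *If $\alpha$ is any polynomial in the Chern classes of $R\pi_*\mathcal L$, then $\mathsf{aj}^*\alpha$ lies in the tautological ring $R^*(M)$. In particular, $\mathsf{aj}^*\mathsf w^r_d(\theta)\in R^*(M)$ for all $g,d,r,L$ and all generic $\theta$.*

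### Previous work

Pagani, Ricolfi and van Zelm [PRvZ] treated the case where $\mathsf{aj}$ is a morphism, and conjectured the general statement for $\mathsf w^r_d$. For $d=r=0$ and small $\theta$ the class is the double ramification cycle [HKP]. Molcho proved the conjecture in [Mo, Theorem 1.2], and his is the only complete proof I know.

Later, Abreu and Pagani [AP] obtained wall-crossing formulas for $r=0$. Bae, Molcho and Pixton [BMP] proved that monomials in divisors on $J$ have tautological pushforward, using Fourier transforms and the universal double ramification formula. They also announced an extension to all tautological classes.

Molcho's proof applies Riemann–Roch on a logarithmic modification of $M$. It relies on four further ingredients:

1. the modular resolution of $\mathsf{aj}$ constructed in [HMPPS];
2. semistable reduction over a higher-dimensional base [ALT];
3. the Chow theory of Artin fans, including the pushforward theorem for piecewise polynomials [MPS];
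4. a theory of strata homology and of tautological rings on the strata of logarithmic alterations [Mo, §§3–4].

### What is new

The contribution is a proof of Theorem 1, in §§2–5, that uses none of these four ingredients. We keep the use of Riemann–Roch, which goes back to Mumford and also underlies [PRvZ] and [Mo].

- We resolve $\mathsf{aj}$ arbitrarily. On any resolution, $\mathcal L$ differs from $L$ by a locally monomial divisor (§3). The Todd class is also expressed through such divisors (§4).
- Products of monomial divisors on any alteration of $M_m$ have tautological pushforward, by a dimension count (§2). The alteration need not be toroidal.
- We compute a product of $m$ Chern characters all at once on $M_m$ (§5). So no tautological ring has to be constructed on the resolution.

Section 6 is not needed for Theorem 1. It derives a logarithmic refinement from the same argument and compares it with the one stated in [Mo].

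### Standard facts used

An *alteration* is a proper, surjective, generically finite morphism. Every proper integral Deligne–Mumford stack has an alteration by a smooth projective variety, by [Vi], Chow's lemma and resolution of singularities.

**Tautological classes** [ACG, GP]. The tautological rings are preserved by pullback and pushforward along forgetful maps and along the gluing maps $\iota_\Gamma\colon\overline{\mathcal M}_\Gamma\to M_m$. An edge $e=\{h,h'\}$ of $\Gamma$ determines a branch of the boundary along $\iota_\Gamma$. The conormal line bundle of this branch has class $\psi_h+\psi_{h'}$ on $\overline{\mathcal M}_\Gamma$.

**Riemann–Roch** [Fu, §18.3]. Let $\varphi\colon X'\to X$ be a projective local complete intersection morphism to a smooth projective variety. For a vector bundle $P$ on $X'$,
$$\operatorname{ch}(R\varphi_*P)\cap[X]=\varphi_*\big(\operatorname{ch}(P)\operatorname{td}(T_\varphi)\cap[X']\big).$$

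**The compactified Jacobian** [KP, EP].

- **(J1)** $J$ is a smooth proper Deligne–Mumford stack. The smoothing parameters of the nodes of a fibre of $\pi$ are part of a coordinate system on $J$. Hence $\mathcal C$ is smooth, and the locus $\partial J$ of singular curves and its preimage $\partial\mathcal C$ are normal crossings divisors.
- **(J2)** The exceptional (that is, unstable) components of a fibre are disjoint unmarked rational curves, each containing two nodes. Contracting them gives $\mathrm{st}\colon\mathcal C\to M_1$, and $\omega_\pi=\mathrm{st}^*\omega$. If the nodes of an exceptional component have smoothing parameters $t',t''$, the resulting stable node has parameter $t't''$.
- **(J3)** $\mathcal L$ has degree $1$ on each exceptional component. The union of the other components of a fibre is connected, because a stable sheaf is indecomposable.

## 2. Monomial divisors

Let $f\colon X\to M_m$ be a dominant morphism from a normal variety. Local rings and local equations are taken in the étale topology.

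Let $\xi$ be a geometric point of $X$, and let $\Gamma$ be the dual graph of $f(\xi)$. The branches of the boundary at $f(\xi)$ correspond to the edges $e$ of $\Gamma$. Let $t_e\in\mathcal O_{X,\xi}$ be the pullbacks of their equations. A *monomial* at $\xi$ is a unit times $\prod t_e^{\mu_e}$, with $\mu_e\in\mathbb Z$.

Let $\Lambda_\xi$ be the group of monomials modulo units. There may be relations among the $t_e$, but always
$$\operatorname{rk}\Lambda_\xi\le|E(\Gamma)|. \tag{1}$$
If $\xi'$ specializes to $\xi$, the induced map $\Lambda_\xi\to\Lambda_{\xi'}$ is surjective.

A Cartier divisor on $X$ is *monomial* if its local equation at every point is a monomial. It suffices to check this in the completed local rings at closed points.

Monomials remain monomials under dominant pullback. If $f$ factors as $X\to M_{m'}\to M_m$, with the second map forgetful, then monomials for $M_m$ are monomials for $M_{m'}$. Indeed, a boundary equation of $M_m$ pulls back to a function on $M_{m'}$ that vanishes only on the boundary.

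**Proposition 2.** *Let $f\colon X\to M_m$ be an alteration by a normal projective variety, and let $B_1,\dots,B_l$ be monomial divisors. Then $f_*(B_1\cdots B_l\cap[X])$ is tautological.*

The proof imitates the usual way of moving an invariant divisor off an orbit closure in a toric variety. For related results proved by blowing up strata, see [Al, MPS].

*Proof.* Consider a normal variety $V$ with a finite map $i\colon V\to X$ and a lift $q\colon V\to\overline{\mathcal M}_\Gamma$ of $f\circ i$, where $\Gamma$ is the dual graph of the geometric generic curve over $V$. Write $\Lambda_V$ for the group $\Lambda$ at the image of the geometric generic point of $V$. Call $V$ *deep* if
$$\dim V+\operatorname{rk}\Lambda_V\ge\dim X.$$
We claim that $B_1\cdots B_l\cap[X]$ is a linear combination of classes
$$i_*(q^*\gamma\cap[V]),\qquad V\text{ deep},\quad\gamma\text{ a polynomial in }\psi\text{-classes}. \tag{2}$$

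The claim implies the proposition. By (1), a deep $V$ has $\dim V\ge\dim\overline{\mathcal M}_\Gamma$. So $q_*[V]$ is a multiple, possibly zero, of $[\overline{\mathcal M}_\Gamma]$. Thus $f_*$ sends (2) to a multiple of $\iota_{\Gamma*}\gamma$.

Since $X$ is deep, it suffices to show that multiplication by a monomial divisor $B$ preserves the span of the classes (2). Fix a deep $V$. At its geometric generic point, $B$ has an equation $\prod_{e\in E(\Gamma)}t_e^{\mu_e}$.

At every point of $V$, the lift $q$ singles out boundary branches indexed by $E(\Gamma)$. So, for a local equation $b$ of $B$ at the image of that point, we can form the monomial
$$\beta=b\prod_{e\in E(\Gamma)}t_e^{-\mu_e}.$$
It is well defined up to a unit, and it is a unit at the generic point of $V$. Its restrictions to $V$ therefore define a Cartier divisor $\sum\nu_WW$ on $V$, with $W$ prime and $\nu_W\ne0$. Since $t_e$ generates the conormal bundle of its branch,
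$$c_1(i^*\mathcal O(B))\cap[V]=\sum_W\nu_W[W]-\sum_{e=\{h,h'\}}\mu_e\,q^*(\psi_h+\psi_{h'})\cap[V].$$

The second sum has the required form. At the generic point of $W$, no nonzero power of $\beta$ is a unit, because $\nu_W\neq0$. Thus the surjection $\Lambda_W\to\Lambda_V$ kills an element of infinite order, and
$$\operatorname{rk}\Lambda_W\ge\operatorname{rk}\Lambda_V+1.$$

Let $\Gamma'$ be the generic dual graph over $W$. On a finite normal cover $W'$ of $W$, the map $q$ lifts through a gluing map $\overline{\mathcal M}_{\Gamma'}\to\overline{\mathcal M}_\Gamma$. By the rank inequality, $W'$ is deep. Since $\psi$-classes pull back to $\psi$-classes under gluing, the first sum also contributes classes of the form (2). ∎

## 3. The universal bundle is a monomial twist

Let $S\to Z$ be any alteration by a smooth projective variety, and put $\mathcal C_S=\mathcal C\times_JS$. This is a normal variety. In this section, monomials refer to the map $\mathrm{st}\colon\mathcal C_S\to M_1$.

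Twist $L$ by a line bundle from $M$ so that it is trivialized along $x_1$. This does not change $\mathsf{aj}$. On the generic fibre of $\mathcal C_S\to S$ there is an isomorphism $\mathcal L\cong\mathrm{st}^*L$ respecting the trivializations. It gives
$$\mathcal L\cong\mathrm{st}^*L\otimes\mathcal O(B),$$
where the Cartier divisor $B$ misses the generic fibre and $x_1^*B=0$.

**Proposition 3.** *The divisor $B$ is monomial. The local equations of the branches of $\partial\mathcal C$ and of $\partial J$ pull back to monomials on $\mathcal C_S$.*

*Proof.* Base change to the completed local ring $R=\mathbb C[[\mathbf s]]$ of a closed point of $S$, and let $K$ be its fraction field. Write $\sim$ for equality up to a unit. Let $C_v$ be the components of the closed fibre, and let $t_e\in R\setminus\{0\}$ be the smoothing parameters of its nodes. Any local equation $u$ of $B$ becomes a unit after tensoring with $K$.

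Steps 1 and 2 recover a known description of vertical Cartier divisors (compare [Ho, §4]).

*Step 1: smooth points.* At a smooth point of the closed fibre, the completed local ring is $R[[x]]$. This is a unique factorization domain in which the primes of $R$ stay prime. Hence $u\sim\phi$ for some $\phi\in K^*$.

The equality $B=\operatorname{div}\phi$ then holds in a neighbourhood, and so at the generic point of the component $C_v$. Thus $\phi=\phi_v$ depends, up to a unit, only on $v$. For the component containing $x_1$ we have $\phi_v\sim1$.

*Step 2: nodes.* Consider a node with completed local ring $A=R[[x,y]]/(xy-t)$, where $x$ is a coordinate on a branch of $C_v$ and $y$ is a coordinate on a branch of $C_w$. We show that, for some integer $\sigma$,
$$u\sim\phi_v\,x^\sigma,\qquad\phi_w\sim\phi_v\,t^\sigma. \tag{3}$$

Substituting $y=t/x$ identifies $A$ with the ring of series $\sum_{i\in\mathbb Z}c_ix^i$ such that $c_i\in R$ and $c_it^i\in R$ for all $i$. Write
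$$u=\sum c_ix^i,\qquad u^{-1}=\sum c'_jx^j,\qquad c_i,c'_j\in K.$$

The ring $A$ lies in $\mathbb C((x))[[\mathbf s]]$. Any element of $A$ that does not vanish identically on the $x$-branch is invertible in this larger ring. Since $u/\phi_v$ is a unit at the generic point of that branch, both it and its inverse have coefficients in $R$. The same reasoning applies to $u/\phi_w$ and the expansion $u=\sum c_it^iy^{-i}$. Hence, for all $i,j$,
$$c_ic'_j\in R,\qquad c_ic'_j\,t^{i+j}\in R.$$

The constant term of $uu^{-1}$ is the convergent sum $\sum c_ic'_{-i}=1$. So some $c_\sigma c'_{-\sigma}$ is a unit of $R$. Taking $j=-\sigma$ shows that $c_i/c_\sigma$ and $t^{i-\sigma}c_i/c_\sigma$ lie in $R$ for all $i$. Therefore $u/(c_\sigma x^\sigma)$ lies in $A$. Its constant term is $1$, so it is a unit. Comparing at the generic points of the two branches gives $\phi_v\sim c_\sigma$ and $\phi_w\sim c_\sigma t^\sigma$. This proves (3).

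*Step 3: stability.* Let $G\subset K^*$ be the group generated by $R^*$ and the smoothing parameters of the *stabilized* curve. Its elements are monomials. We show that every $\phi_v$ and every $t_e$ lies in $G$.

If a node $e$ is not on an exceptional component, then $t_e\in G$. By (J3), every non-exceptional component can be reached from the one containing $x_1$ through such nodes. So (3) gives $\phi_v\in G$ for every non-exceptional $C_v$.

Let $E$ be an exceptional component, meeting $C_v$ and $C_w$ in nodes with parameters $t'$ and $t''$. Applying (3) from the side of $E$ gives
$$\phi_v\sim\phi_E\,(t')^{\sigma'},\qquad\phi_w\sim\phi_E\,(t'')^{\sigma''}.$$
The divisor $B-\operatorname{div}\phi_E$ restricts to $E$ with multiplicities $\sigma',\sigma''$ at the two nodes and zero elsewhere. Now $\mathcal L$ has degree $1$ on $E$, and $\mathrm{st}^*L$ has degree $0$. Hence $\sigma'+\sigma''=1$, and
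$$t'\sim(\phi_v/\phi_w)\,(t't'')^{\sigma''}\in G$$
by (J2). It follows that $t''$ and $\phi_E$ also lie in $G$.

*Step 4: node coordinates.* The branch equations of $\partial J$ and $\partial\mathcal C$ are among the $t_e$ and the node coordinates $x,y$. By Steps 1–3, it remains only to show that $x$ and $y$ are monomials.

One branch at the node, say the $x$-branch, is not exceptional. The corresponding coordinate $\bar x$ at the image node is a boundary equation of $M_1$. Its pullback to the smooth stack $\mathcal C$ vanishes only on $\partial\mathcal C$. So it is a unit times a product of nonnegative powers of $x$, $y$ and the other $t_e$. It restricts to a coordinate on the $x$-branch, where $y$ and the $t_e$ vanish identically. Hence $\bar x\sim x$. So $x$ is a monomial, and so is $y=t/x$. ∎

## 4. The Todd class

If the branches of a normal crossings divisor are globally defined, the residue sequence expresses the difference between the ordinary and logarithmic Todd classes in terms of them. In general we blow up until the branches can be ordered by divisibility. This is a form of barycentric subdivision.

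Let $Y$ be a smooth Deligne–Mumford stack of dimension $N$, with a normal crossings divisor $\Delta$. Put $Q=\Omega_Y(\log\Delta)/\Omega_Y$. Let $h\colon X\to Y$ be a morphism from a smooth projective variety, with image not contained in $\Delta$.

**Lemma 4.** *Suppose that the Fitting ideals of $h^*Q$ are invertible, as can be arranged by blowing up $X$. Then there are Cartier divisors $D_1,\dots,D_N$ on $X$, each locally zero or the pullback of a branch of $\Delta$, such that*
$$h^*\operatorname{td}(T_Y)=h^*\operatorname{td}\big(T_Y(-\log\Delta)\big)\prod_{i=1}^N\frac{D_i}{1-e^{-D_i}}.$$

*Proof.* Locally, $F=h^*Q$ is $\bigoplus_{j=1}^N\mathcal O_X/(z_j)$, where the $z_j$ are the pulled-back branch equations, padded with $1$'s. The summand of each branch has a canonical generator, of residue $1$.

The Fitting ideals are the ideals $I_i$ generated by the products of $i$ distinct $z_j$. In a local domain, a principal ideal is generated by one member of any generating set. So, by induction on $i$, we can order the $z_j$ so that $z_1\mid z_2\mid\dots\mid z_N$ and $I_i=(z_1\cdots z_i)$. The divisors $D_i=\operatorname{div}z_i$ are therefore globally defined. Put $D_0=0$ and $z_0=1$.

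Filter $F$ by $F_i=\mathcal O(-D_i)\cdot F$. The local description gives $F_N=0$ and
$$F_{i-1}/F_i\cong\mathcal O(-D_{i-1})\otimes P_i,$$
where $P_i$ is a vector bundle of rank $N-i+1$ on the effective divisor $D_i-D_{i-1}$.

Locally, $P_i$ has as a basis the canonical generators of those branches whose equations do not divide $z_{i-1}$. Its transition matrices are thus permutations. So it is trivialized by a finite étale cover, and its rational Chern character equals its rank. Riemann–Roch for the inclusions of the divisors $D_i-D_{i-1}$ now gives
$$\operatorname{ch}F=\sum_{i=1}^N(N-i+1)\big(e^{-D_{i-1}}-e^{-D_i}\big)=\sum_{i=1}^N\big(1-e^{-D_i}\big).$$

The map $h^*\Omega_Y\to h^*\Omega_Y(\log\Delta)$ is generically an isomorphism, so it is injective with cokernel $F$. Hence $h^*(T_Y-T_Y(-\log\Delta))$ has the same Chern character as $\sum(\mathcal O(D_i)-1)$, and therefore the same Todd class. ∎

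## 5. Proof of Theorem 1

We may assume $\alpha=\prod_{j=1}^m\operatorname{ch}_{l_j}(R\pi_*\mathcal L)$ with $m\geq 1$. Choose $S$ as in §3. It suffices to show that $\alpha\cap[S]$ has tautological pushforward to $M$.

Let $\gamma_j$ be the part of degree $l_j+1$ of $\operatorname{ch}(\mathcal L)\operatorname{td}(T_\pi)$. Let $\Pi\colon\mathcal C_S^m\to S$ be the $m$-fold fibre power of $\mathcal C_S$. It is flat with integral generic fibre, so $\mathcal C_S^m$ is a variety. Then
$$\alpha\cap[S]=\prod_j\pi_*\big(\gamma_j\cap[\mathcal C_S]\big)=\Pi_*\Big(\prod_j\mathrm{pr}_j^*\gamma_j\cap[\mathcal C_S^m]\Big). \tag{4}$$
The first equality is Riemann–Roch. For the second, pull the exterior product back along the diagonal $S\to S^m$ and use the flatness of $\pi$ [Fu, §§6.2–6.3]. This is the familiar device for handling products of $\kappa$-classes.

Let $\varphi_j\colon M_m\to M_1$ forget all the extra markings except the $j$-th. Together these give a birational map from $M_m$ to the fibre power $M_1^m$ over $M$. Stabilization gives an alteration $\mathcal C_S^m\to M_1^m$. Choose a smooth projective alteration $X$ of the dominant component of $\mathcal C_S^m\times_{M_1^m}M_m$. We obtain alterations
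$$\rho=(\rho_1,\dots,\rho_m)\colon X\to\mathcal C_S^m,\qquad f\colon X\to M_m,\qquad\mathrm{st}\circ\rho_j=\varphi_j\circ f.$$

After blowing up $X$, Lemma 4 applies to each of the $m$ maps $X\to\mathcal C$, giving divisors $D_{ji}$. It also applies to $X\to J$, giving divisors $D'_i$. We have $T_\pi=T_{\mathcal C}-\pi^*T_J$ and the exact sequence
$$0\to\pi^*\Omega_J(\log\partial J)\to\Omega_{\mathcal C}(\log\partial\mathcal C)\to\omega_\pi\to0.$$
Therefore
$$\rho_j^*\big(\operatorname{ch}(\mathcal L)\operatorname{td}(T_\pi)\big)=f^*\varphi_j^*\big(\operatorname{ch}(L)\operatorname{td}(\omega^\vee)\big)\cdot e^{\rho_j^*B}\prod_i\frac{D_{ji}}{1-e^{-D_{ji}}}\prod_i\frac{1-e^{-D'_i}}{D'_i}.$$

The classes $c_1(L)$ and $c_1(\omega)$ are tautological. By Proposition 3, the divisors $\rho_j^*B$, $D_{ji}$ and $D'_i$ are monomial for $\varphi_j\circ f$, and hence for $f$. So $\prod_j\rho_j^*\gamma_j$ is a sum of terms $f^*\delta\cdot B_1\cdots B_l$, with $\delta\in R^*(M_m)$ and all $B_i$ monomial.

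By Proposition 2 and the projection formula, $f_*(\prod_j\rho_j^*\gamma_j\cap[X])$ is tautological. So is its pushforward along the forgetful map $M_m\to M$. By (4), that pushforward is $\deg\rho$ times the pushforward of $\alpha\cap[S]$. ∎

## 6. Complement: the logarithmic refinement

Let $M'\to M$ be a smooth logarithmic modification, for example an iterated blowup of smooth strata closures. A *decorated stratum class* on $M'$ is the pushforward of $\gamma\cap[P]$. Here $P\subset M'\times_M\overline{\mathcal M}_{\Gamma_0}$ is an integral closed substack mapping onto a stratum closure of $M'$, and $\gamma$ is tautological on $\overline{\mathcal M}_{\Gamma_0}$. Classes of this kind are studied in [PRSS].

**Theorem 5.** *For $\alpha$ as in Theorem 1, the pullback of $\alpha$ along $M'\dashrightarrow J$ is a linear combination of decorated stratum classes.*

When $M'\to J$ is a morphism and $\alpha=\mathsf w^r_d(\theta)$, this pullback represents Molcho's logarithmic Brill–Noether class.

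*Proof.* Choose $S$ so that it also maps to $M'$. By §5 and (2), the class is a combination of pushforwards of classes $q^*\gamma\cap[V]$, with $V$ deep and $\gamma$ tautological on $\overline{\mathcal M}_\Gamma$.

Forgetting the $m$ extra legs gives a graph $\Gamma_0$ and a flat proper map $\varphi\colon\overline{\mathcal M}_\Gamma\to\overline{\mathcal M}_{\Gamma_0}$, with integral fibres over the interior. Its relative dimension is $m-\epsilon$, where $\epsilon=|E(\Gamma)|-|E(\Gamma_0)|$.

The generic point of $V$ lands in a locally closed stratum of $M'$, of codimension $c$ say. Take the preimage of this stratum in $M'\times_M\overline{\mathcal M}_{\Gamma_0}$, and let $P$ be the closure of the component that receives that point. Then $V$ maps to the integral stack $P_\Gamma=P\times_{\overline{\mathcal M}_{\Gamma_0}}\overline{\mathcal M}_\Gamma$, which has dimension $\dim X-c-\epsilon$.

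The smoothing parameters of $\Gamma_0$ are products of those of $\Gamma$ over disjoint nonempty sets of edges. They are also monomials in the $c$ boundary equations of $M'$. Hence $\operatorname{rk}\Lambda_V\le c+\epsilon$, and so $\dim V\ge\dim P_\Gamma$. Thus $[V]$ pushes forward to a multiple of $[P_\Gamma]$. By flat base change, $q^*\gamma\cap[V]$ pushes forward to a multiple of $(\varphi_*\gamma)\cap[P]$. ∎

Theorem 1.4 of [Mo], in the December 2022 version, states the refinement with the ring generated by $R^*(M)$ and piecewise polynomials. This is the *small* logarithmic tautological ring of [PRSS]. The following example shows that it is too small in general, so decorations on strata are needed.

**Example 6.** Take $g=7$, $n=1$, $d=5$, $r=0$ and $L=\mathcal O(5x_1)$. Then $\mathsf w=\frac12\operatorname{ch}_1^2+\operatorname{ch}_2$, evaluated on $R\pi_*\mathcal L$. Take the generic stability condition
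$$\theta=c\deg\omega+(5-12c)\deg\mathcal O(x_1),\qquad c\in(\tfrac16,\tfrac13)\text{ irrational}.$$

Let $\Gamma$ have two genus 3 vertices $v_1,v_2$ joined by two edges, with the marking on $v_1$. Let $U\subset M$ be the open substack of curves whose graph is a contraction of $\Gamma$. Let $U'$ be the blowup of $U$ along the stratum of $\Gamma$, with exceptional divisor $j\colon E\to U'$.

In the curve over $U'$, blow up the family of $v_2$-components over $E$. This gives a quasi-stable curve with a Cartier divisor $H$. Over $E$, the bundle $L(-H)$ has degrees $(3,2)$ on $(v_1,v_2)$, or else degrees $(3,1)$ and degree $1$ on a single exceptional component. Since $1<\theta(v_2)<2$, it is stable, so it extends $\mathsf{aj}$ to $U'$.

Let $\mathbb E_i$ be the Hodge bundle of $v_i$, and put $\lambda^{(i)}=c_1(\mathbb E_i)$. As $L|_H$ is trivial,
$$R\pi_*L(-H)=R\pi_*L-j_*(\mathcal O_E-\mathbb E_2^\vee).$$
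So on $U'$ the class $\mathsf w$ equals $-j_*\lambda^{(2)}$ plus a polynomial in $E$ and tautological classes.

Define $\tau\colon\mathrm{CH}^2(U')\to\mathrm{CH}^1(\mathcal M_{3,3}\times\mathcal M_{3,2})$ by restricting to $E$, pushing down to the stratum, and pulling back along the gluing map. Then $\tau(-j_*\lambda^{(2)})=\lambda^{(2)}$.

Piecewise polynomials on finer modifications push forward to piecewise polynomials on $U'$ [MPS]. These restrict to polynomials in $E$ and the normal Chern roots of the stratum. Hence $\tau$ maps the classes of the small ring into the span of $\lambda^{(1)}+\lambda^{(2)}$ and the $\psi$-classes. This span does not contain $\lambda^{(2)}$, because $\lambda$ and the $\psi$-classes are linearly independent on $\mathcal M_{3,3}$ and on $\mathcal M_{3,2}$ [AC]. So this logarithmic Brill–Noether class is not in the small ring.

## References

- [AC] E. Arbarello, M. Cornalba, *The Picard groups of the moduli spaces of curves*, Topology 26 (1987).
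- [ACG] E. Arbarello, M. Cornalba, P. Griffiths, *Geometry of Algebraic Curves II*, Springer, 2011.
- [Al] P. Aluffi, *Segre classes as integrals over polytopes*, arXiv:1307.0830.
- [ALT] K. Adiprasito, G. Liu, M. Temkin, *Semistable reduction in characteristic 0*, preprint, 2018.
- [AP] A. Abreu, N. Pagani, *Wall-crossing of universal Brill–Noether classes*, arXiv:2303.16836.
- [BMP] Y. Bae, S. Molcho, A. Pixton, *Fourier transforms and Abel–Jacobi theory*, arXiv:2506.06116.
- [EP] E. Esteves, M. Pacini, *Semistable modifications of families of curves and compactified Jacobians*, Ark. Mat. 54 (2016).
- [Fu] W. Fulton, *Intersection Theory*, 2nd ed., Springer, 1998.
- [GP] T. Graber, R. Pandharipande, *Constructions of nontautological classes on moduli spaces of curves*, Michigan Math. J. 51 (2003), Appendix A.
- [HKP] D. Holmes, J. L. Kass, N. Pagani, *Extending the double ramification cycle using Jacobians*, Eur. J. Math. 4 (2018).
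- [HMPPS] D. Holmes, S. Molcho, R. Pandharipande, A. Pixton, J. Schmitt, *Logarithmic double ramification cycles*, arXiv:2207.06778.
- [Ho] D. Holmes, *Néron models of jacobians over base schemes of dimension greater than 1*, arXiv:1402.0647.
- [KP] J. L. Kass, N. Pagani, *The stability space of compactified universal Jacobians*, Trans. Amer. Math. Soc. 372 (2019).
- [Mo] S. Molcho, *Pullbacks of Brill–Noether classes under Abel–Jacobi sections*, arXiv:2212.14368.
- [MPS] S. Molcho, R. Pandharipande, J. Schmitt, *The Hodge bundle, the universal 0-section, and the log Chow ring of the moduli space of curves*, arXiv:2101.08824.
- [PRSS] R. Pandharipande, D. Ranganathan, J. Schmitt, P. Spelier, *Logarithmic tautological rings of the moduli spaces of curves*, arXiv:2410.22546.
- [PRvZ] N. Pagani, A. T. Ricolfi, J. van Zelm, *Pullbacks of universal Brill–Noether classes via Abel–Jacobi morphisms*, Math. Nachr. 293 (2020).
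- [Vi] A. Vistoli, *Intersection theory on algebraic stacks and on their moduli spaces*, Invent. Math. 97 (1989).
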